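# Christoffel formulas for matrix biorthogonal polynomials: the largest class of transformations and the smallest determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the matrix Christoffel formula to every linear fractional transformation, with rational matrix coefficients, of a matrix Stieltjes function. The formula comes with an existence criterion and an identity for the moment determinants. For quasi-definite block Hankel forms we prove the converse: no other transformation admits a connection formula of bounded length. We also determine the least possible order of the formula for polynomial and two-sided rational perturbations of an arbitrary bilinear form. For multiplication by a regular matrix polynomial, this order is the McMillan degree.

## 1. Introduction

### Known results

Consider the perturbation $\langle f,\psi\rangle^\wedge=\langle fW,\psi\rangle$ of a bilinear form by a $p\times p$ matrix polynomial $W$ of degree $N$. Álvarez-Fernández, Ariznabarreta, García-Ardila, Mañas and Marcellán [1, Theorem 2] expressed the new biorthogonal polynomials as quasideterminants
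$$\Theta_*\begin{pmatrix}\Pi&\Phi\\ \Upsilon&X\end{pmatrix}=X-\Upsilon\Pi^{-1}\Phi .$$
We call the size of $\Pi$ the *order* of the formula. In [1] the order is $Np$. It is assumed there that $W$ is monic, that both forms are quasi-definite, and that $\det\Pi\ne0$.

The sequel [2] treats Geronimus and Uvarov transformations. It also allows a singular leading coefficient when $W$ is unimodular or the form is Hankel. Mañas and Rojas [3, 4] treat mixed multiple orthogonality when the two top coefficients of the perturbation have a prescribed shape.

The most general result known to me is that of Mañas [5]. He treats
$$\langle fL_1,R_1\psi\rangle^\wedge=\langle fL_0,R_0\psi\rangle \tag{1}$$
for arbitrary regular matrix polynomials $L_i,R_i$ and arbitrary masses, even on algebraic supports in several variables. He obtains determinant formulas and an existence criterion, and he computes the orders of his constructions. On the line these orders are bounded, and the formulas use Jordan chains and coefficients at infinity. Related determinant identities are due to Krattenthaler [6] for scalar rational modifications, and to Bertola and Cafasso [7] for diagonal rational modifications of Riemann–Hilbert problems.

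For Hankel forms, (1) acts *affinely* on the Stieltjes function $F$: it says that $L_1\hat FR_1-L_0FR_0$ is a polynomial. A *rational spectral transformation* is a relation
$$\hat F=(AF+B)(CF+D)^{-1},\qquad G=\begin{pmatrix}A&B\\C&D\end{pmatrix}\in GL_{2p}(\mathbb C(x)). \tag{2}$$
This class is strictly larger. For example, if $p=1$ and $F=\log\frac{x+1}{x-1}$, then $\hat F=F/(1+F)$ is not affine in $F$ over $\mathbb C(x)$, because $F$ is transcendental. For $p=1$, Zhedanov [8] showed that (2) is generated by Christoffel, Geronimus, associated and anti-associated steps; see also [9].

### What is new

To my knowledge, the following results are new.

1. **The nonlinear matrix case (Theorem C).** Every transformation (2) has a Christoffel formula of order at most the McMillan degree of $G$. It has a necessary and sufficient existence criterion, and an identity $\det\hat M_n=\kappa\gamma^n\det M_n\det\Pi_n$ with explicit $\gamma$.
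2. **The converse (Theorem D).** Two quasi-definite block Hankel forms are related by a connection formula of bounded length if and only if (2) holds.
3. **The least order (Theorems A(d) and B).** For every transformation (1) on the line, we determine the least order of a formula for the Christoffel–Darboux kernel in large degree. In the setting of [1], with any regular $W$, the least order is the largest degree of a minor of $W$.

The formulas all follow from Theorem A. For the class (1), the existence of a bounded-order formula with an existence criterion is already in [5]. Several variables are not considered here.

Describing Darboux transformations by commensurable subspaces is an idea from the theory of Sato's Grassmannian [10, 11]. Step 3 in the proof of Theorem A(c) is a version of the computation of the tame symbol as a commutator [12].

## 2. Preliminaries

Let $\mathbb L=\mathbb C((x^{-1}))$ and $\mathbb O=\mathbb C[[x^{-1}]]$. For a series or a matrix of series $f$, we write $f_+$ for its polynomial part, $f_-=f-f_+$, $\operatorname{res}f$ for the coefficient of $x^{-1}$, and $\deg f$ for the highest exponent. The leading coefficient of a scalar series is $\operatorname{lc}f$. Vectors are rows unless stated otherwise, and linear maps act on matrices row by row.

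### Structure at infinity

Every $w\in GL_k(\mathbb L)$ has a Smith form $w=w_1x^\mu w_2$, where $w_1,w_2\in GL_k(\mathbb O)$ and $x^\mu=\operatorname{diag}(x^{\mu_s})$. Put
$$\delta_\infty(w)=\sum_s\max(\mu_s,0).$$
By Cauchy–Binet this is the largest degree of a minor of $w$, the empty minor $1$ included. Also $\delta_\infty(w)-\delta_\infty(w^{-1})=\deg\det w$.

For rational $w$, let $\delta_{\rm fin}(w)=\dim(\mathbb C[x]^k+\mathbb C[x]^kw)/\mathbb C[x]^k$. The *McMillan degree* is $\delta(w)=\delta_{\rm fin}(w)+\delta_\infty(w)$.

We attach two matrices, possibly empty, to any $w\in GL_k(\mathbb L)$.

* The rows of $S_w$ are a basis of the span of the rows of $(x^{-i}w)_+$, $i\ge1$.
* The columns of $V_w$ are chosen among the columns of $x^{-i}w^{-1}$, $i\ge1$, so that their polynomial parts are a basis of the span of the polynomial parts of all these columns.

**Lemma 1.** *Let $\Lambda=x^{-1}\mathbb O^k$. Then $S_w$ has $\delta_\infty(w)$ rows, which form a basis of $(\Lambda+\Lambda w)/\Lambda$. The map $h\mapsto\operatorname{res}(hV_w)$ sends $\Lambda+\Lambda w$ onto $\mathbb C^{\delta_\infty(w^{-1})}$, with kernel $\Lambda w$.*

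*Proof.* The rows of $S_w$ span $(\Lambda w)_+\cong(\Lambda+\Lambda w)/\Lambda$. The Smith form gives the dimension. Transposing gives the number of columns of $V_w$.

We have $h\in\Lambda w$ if and only if $\operatorname{res}(hv)=0$ for every column $v$ of every $x^{-i}w^{-1}$, $i\geq 1$. On $\Lambda$ we have $\operatorname{res}(hv)=\operatorname{res}(hv_+)$, and this vanishes identically only if $v_+=0$. So the chosen columns give a basis of the span of these functionals on $\Lambda+\Lambda w$. ∎

For a regular matrix polynomial $W$, let $\mathcal J_W$ be a linear map of $\mathbb C[x]^k$ onto $\mathbb C^{\deg\det W}$ with kernel $\mathbb C[x]^kW$. If $W=W_1\operatorname{diag}(\lambda_s)W_2$ is the Smith form over $\mathbb C[x]$, one may take the remainders of $(fW_2^{-1})_s$ modulo $\lambda_s$. One may equally take the derivatives of $f$ against canonical root polynomials, as in [1]; see [13, Chapter 7].

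### Forms

Let $M=(M_{ik})_{i,k\ge0}$ be any array of $p\times p$ blocks. For a polynomial row $f=\sum f_ix^i$ and a polynomial column $\psi=\sum\psi_kx^k$, put
$$\langle f,\psi\rangle=\sum f_iM_{ik}\psi_k,\qquad \mathcal Cf=\sum_{k\ge0}\langle f,x^kI\rangle x^{-k-1}.$$
Thus $\langle f,\psi\rangle=\operatorname{res}((\mathcal Cf)\psi)$.

Let $M_n=(M_{ik})_{i,k<n}$, with $\det M_0=1$. Call $n$ *normal* if $\det M_n\ne0$, and call $M$ *quasi-definite* if every $n$ is normal. For normal $n$ define
$$K_n(y,x)=\sum_{i,k<n}y^i(M_n^{-1})_{ik}x^k,\qquad f^\perp=f-\langle f,K_n(\cdot,x)\rangle,$$
$$P_n=(x^nI)^\perp,\qquad H_n=\langle P_n,x^nI\rangle .$$
In the quasi-definite case, $P_n$ is the polynomial $P_n^{[1]}$ of [1], and $f^\perp$ is the part of the expansion of $f$ in $P_n,P_{n+1},\dots$. Moreover $K_n(y,x)=\sum_{k<n}P_k^{[2]}(y)^\top H_k^{-1}P_k(x)$. So the second family $P_k^{[2]}$ can be read off from the leading coefficient of the kernel in $x$.

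Hats denote the same objects for a second form $\hat M$. Put
$$\mathbb H=\mathbb L^p\oplus\mathbb L^p,\qquad \mathbb H_-=x^{-1}\mathbb O^{2p},\qquad Z=\operatorname{diag}(xI,x^{-1}I),$$
$$E_n=\mathbb H_-Z^n,\qquad \Gamma_M=\{(f,\phi)\in\mathbb H: f\in\mathbb C[x]^p,\ \phi_-=\mathcal Cf\}.$$

**Lemma 2.** *For $n\ge0$, both $\Gamma_M\cap E_n$ and $\mathbb H/(\Gamma_M+E_n)$ have dimension $\dim\ker M_n$. If $n$ is normal, the projection onto $\Gamma_M$ along $E_n$ is*
$$\pi_n(f,\phi)=(u,\ \phi_++\mathcal Cu),\qquad u=(f_+)^\perp+\operatorname{res}_y\phi(y)K_n(y,x). \tag{3}$$

*Proof.* The intersection consists of the pairs $(f,\mathcal Cf)$ with $\deg f<n$ and $\langle f,x^kI\rangle=0$ for $k<n$.

The map $(f,\phi)\mapsto(\operatorname{res}x^k(\phi-\mathcal Cf_+))_{k<n}$ is onto $\mathbb C^{np}$. Its kernel is $\Gamma_M+(E_0\cap E_n)$, and it maps $E_n$ onto the row space of $M_n$. This gives the second dimension.

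Finally, the $u$ in (3) satisfies $\deg(u-f)<n$ and $\langle u,x^kI\rangle=\operatorname{res}(x^k\phi)$ for $k<n$. Hence $\pi_n(f,\phi)-(f,\phi)\in E_n$. ∎

## 3. The general formula

Two subspaces are *commensurable* if their intersection has finite codimension in each. We say that $\hat M$ is *linked to $M$ by*
$$g=\begin{pmatrix}a&0\\c&d\end{pmatrix}\in GL_{2p}(\mathbb L)$$
if $\Gamma'=\Gamma_{\hat M}\,g$ is commensurable with $\Gamma=\Gamma_M$. In that case we fix the following data, none of which depends on $n$:

* a matrix $\mathbf b$ whose $\varepsilon$ rows lie in $\Gamma'$ and form a basis of $(\Gamma+\Gamma')/\Gamma$;
* a linear map $\mathcal J$ of $\Gamma+\Gamma'$ onto a space $\mathbb C^{\varepsilon'}$, with kernel $\Gamma'$;
* an integer $j$, and the matrix $w=\operatorname{diag}(x^{-j}a,\,x^jd)$.

Degree $n$ for $\hat M$ will be compared with degree $m=n+j$ for $M$. The main case is $j=0$. Let $n_0$ be the least $n\ge\max(0,-j)$ with $2n\ge\deg(ca^{-1})$.

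**Theorem A.** *Let $n\ge n_0$, and let $m=n+j$ be normal for $M$. Define*
$$\mathcal J_\infty h=\operatorname{res}(hZ^{-m}V_w),\qquad \mathcal Dh=\big(\mathcal J\pi_mh,\ \mathcal J_\infty(\pi_mh-h)\big),$$
$$\Phi_n=\begin{pmatrix}\mathbf b-\pi_m\mathbf b\\ \pi_m(S_wZ^m)\end{pmatrix},\qquad \Pi_n=(\mathcal J\Phi_n,\ \mathcal J_\infty\Phi_n).$$

**(a)** *The matrix $\Pi_n$ is square of size $r=\varepsilon+\delta_\infty(w)$, and $\dim\ker\Pi_n=\dim\ker\hat M_n$.*

**(b)** *If $\det\Pi_n\neq0$, then for every $h\in\mathbb H$,*
$$\hat\pi_n(hg^{-1})\,g=\Theta_*\begin{pmatrix}\Pi_n&\Phi_n\\ \mathcal Dh&\pi_mh\end{pmatrix}. \tag{4}$$

**(c)** *There is a constant $\kappa\ne0$, independent of $n$, such that*
$$\det\hat M_n=\kappa\,\gamma^n\det M_m\det\Pi_n,\qquad \gamma=(-1)^{\deg\det g}\,\frac{\operatorname{lc}\det a}{\operatorname{lc}\det d}. \tag{5}$$

**(d)** *If $c=0$, $\det\Pi_n\ne0$ and $n$ is sufficiently large, then*
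$$d(y)^{-1}\hat K_n(y,x)\,a(x)-K_m(y,x) \tag{6}$$
*has rank exactly $r$. That is, it is a sum of $r$, and of no fewer, products of a column in $y$ and a row in $x$.*

For $h=(x^na,0)$, the left side of (4) is $(\hat P_n,\hat{\mathcal C}\hat P_n)g$. This gives $\hat P_n$, and also $\hat H_n$, since $\hat{\mathcal C}\hat P_n=\hat H_nx^{-n-1}+\cdots$. The choices $h=(0,x^{-k-1}I)g$ give the coefficients of $\hat K_n$. By (d), every quasideterminant for $d^{-1}\hat K_na$ with corner $K_m$, constant $\Pi$, and borders $\Upsilon(y)$, $\Phi(x)$ has order at least $r$.

### Proof of (a)

Put $E'_n=E_ng$. For $n\ge n_0$ we have
$$Z^ngZ^{-m}=\begin{pmatrix}I&0\\x^{-2n}ca^{-1}&I\end{pmatrix}w,$$
and the first factor lies in $GL_{2p}(\mathbb O)$. Hence
$$E'_n=\mathbb H_-wZ^m. \tag{7}$$
Write $E=E_m$, $E'=E'_n$ and $\pi=\pi_m$. By Lemma 1, the rows of $S_wZ^m$ are a basis of $(E+E')/E$, and $\mathcal J_\infty$ gives coordinates on $(E+E')/E'$.

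Let $T=(\Gamma+\Gamma')\cap(E+E')$. The natural map
$$T\to(\Gamma+\Gamma')/\Gamma\ \oplus\ (E+E')/E$$
is injective, because $\Gamma\cap E=0$. The rows of $\Phi_n$ lie in $T$ and are sent to a basis. So they are a basis of $T$, and $\dim T=r$.

Therefore $\Pi_n$ is the matrix of the middle map in the sequence
$$0\to\Gamma'\cap E'\to T\to\frac{\Gamma+\Gamma'}{\Gamma'}\oplus\frac{E+E'}{E'}\to\frac{\mathbb H}{\Gamma'+E'}\to0 ,$$
where the next map is $(\alpha,\beta)\mapsto\alpha-\beta$. That map is onto because $\Gamma+E=\mathbb H$. If $\alpha-\beta=\alpha'-\beta'$ with $\alpha'\in\Gamma'$ and $\beta'\in E'$, then $\alpha-\alpha'=\beta-\beta'$ lies in $T$ and maps to $(\alpha,\beta)$. So the sequence is exact.

By Lemma 2 for $\hat M$, both end terms have dimension $\dim\ker\hat M_n$. This proves (a).

### Proof of (b)

The left side of (4) is $\pi'h$, where $\pi'$ projects onto $\Gamma'$ along $E'$. The element
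$$t=\pi h-\pi'h=(\pi h-h)-(\pi'h-h)$$
lies in $T$ and satisfies $(\mathcal Jt,\mathcal J_\infty t)=\mathcal Dh$. Hence $t=(\mathcal Dh)\Pi_n^{-1}\Phi_n$, which is (4).

For later use, note that $\mathcal D(\alpha+\beta)=(\mathcal J\alpha,-\mathcal J_\infty\beta)$ for $\alpha\in\Gamma$ and $\beta\in E$. So, whether or not $\Pi_n$ is invertible,
$$\mathcal D:\mathbb H\to\mathbb C^r\ \text{ is onto, with kernel }\ (\Gamma\cap\Gamma')+(E\cap E'). \tag{8}$$

### Proof of (c)

It suffices to prove (5) on each finite range $n_0\le n\le n_1$. Indeed, any admissible $n$ with $\det\hat M_n\ne0$ determines $\kappa$. If there is no such $n$, both sides vanish by (a).

Choose $U=x^{-\tau}\mathbb H_-$ contained in all $E_k$ and $E'_k$ with $0\le k\le n_1+|j|$. A *volume* of a space $\Lambda\supset U$ with $\dim\Lambda/U<\infty$ is the exterior product of a basis of $\Lambda/U$. We write $[X]$ for the exterior product of the rows of $X$, taken in $\bigwedge(\mathbb H/U)$. The sign $\equiv$ denotes equality in the exterior algebra of the finite-dimensional space
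$$\mathbb V=\mathbb H/(U+(\Gamma\cap\Gamma')).$$

**Step 1: moment determinants as volumes.** Put $X_k=(x^kI,0)$ and $Y_k=(0,x^{-k-1}I)$. Modulo $E_k\cap E_{k+1}$, the rows of $Y_k$ are a basis of $E_k$, and those of $X_k$ are a basis of $E_{k+1}$.

Fix a volume $\Omega_0$ of $E_0$. Define volumes $\Omega_k$ of $E_k$ by the rule
$$\Omega_k=[Y_k]\wedge\eta\quad\Longrightarrow\quad\Omega_{k+1}=[X_k]\wedge\eta ,$$
where $\eta$ is a volume of $E_k\cap E_{k+1}$. Define volumes $\Omega'_k$ of $E'_k$ in the same way, using $X_kg$ and $Y_kg$.

Choose $\mathbf z$ with rows in $\Gamma$ and $\mathcal J\mathbf z=I$. Modulo $\Gamma\cap\Gamma'$, the rows of $\mathbf z$ are a basis of $\Gamma$, and those of $\mathbf b$ are a basis of $\Gamma'$. Since $\mathbb H=\Gamma\oplus E_0=\Gamma'\oplus E_0'$, both $[\mathbf z]\wedge\Omega_0$ and $[\mathbf b]\wedge\Omega'_0$ are nonzero elements of the top exterior power of $\mathbb V$.

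Write $\Omega_0=[Y_0]\wedge\dots\wedge[Y_{m-1}]\wedge\eta$, now with $\eta$ a volume of $E_0\cap E_m$. Then $\Omega_m=[X_0]\wedge\dots\wedge[X_{m-1}]\wedge\eta$. The rows of $X_i+\sum_{k<m}M_{ik}Y_k$ lie in $\Gamma+(E_0\cap E_m)$. This, and the same argument for $\hat M$, give
$$[\mathbf z]\wedge\Omega_m\equiv\det(-M_m)\,[\mathbf z]\wedge\Omega_0,\qquad [\mathbf b]\wedge\Omega'_n\equiv\det(-\hat M_n)\,[\mathbf b]\wedge\Omega'_0. \tag{9}$$

**Step 2: comparison with $\Pi_n$.** Take a Smith form $w=w_1x^\mu w_2$ with block diagonal factors $w_i=\operatorname{diag}(a_i,d_i)$. Let $e_s$ be the unit rows.

For $\mathbf k\in\mathbb Z^{2p}$ with all $k_s\geq-\tau$, put $\Lambda(\mathbf k)=\mathbb H_-x^{\mathbf k}w_2$. Modulo $U$ it has the basis $v_{s,i}=x^ie_sw_2$, $-\tau\le i<k_s$. We always list such vectors by increasing $s$, and then by decreasing $i$. With $\sigma=(1,\dots,1,-1,\dots,-1)$, so that $Z=x^\sigma$, equation (7) gives
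$$E_m=\Lambda(m\sigma),\qquad E'_n=\Lambda(m\sigma+\mu).$$

Let $\mathbf s$ list the $v_{s,i}$ with $0\le i<\mu_s$, and let $\mathbf t$ list those with $\mu_s\le i<0$. There are a volume $\xi$ of $E_m\cap E'_n$ and a number $\rho_n\ne0$ such that
$$\Omega_m=[\mathbf tZ^m]\wedge\xi,\qquad \Omega'_n=\rho_n[\mathbf sZ^m]\wedge\xi .$$
This defines $\rho_n$ whether or not $m$ is normal. For normal $m$, (8) gives
$$[\mathbf b]\wedge\Omega'_n\equiv\rho_n\,\frac{\det\mathcal D\binom{\mathbf b}{\mathbf sZ^m}}{\det\mathcal D\binom{\mathbf z}{\mathbf tZ^m}}\ [\mathbf z]\wedge\Omega_m .$$

The matrix in the denominator is $\operatorname{diag}(I,-\operatorname{res}(\mathbf tV_w))$. It is invertible and independent of $n$. For the numerator, $\mathcal J\mathbf b=0$ and $\mathcal J_\infty(\mathbf sZ^m)=0$ give
$$\mathcal D\mathbf b=-(\mathcal J,\mathcal J_\infty)(\mathbf b-\pi\mathbf b),\qquad \mathcal D(\mathbf sZ^m)=(\mathcal J,\mathcal J_\infty)\,\pi(\mathbf s_+Z^m).$$
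The rows of $\mathbf s_+$ and of $S_w$ are bases of the same space. So the numerator is a fixed nonzero multiple of $\det\Pi_n$. With (9), we obtain
$$\det\hat M_n=\kappa'\rho_n\det M_m\det\Pi_n,$$
where $\kappa'\ne0$ is independent of $n$.

**Step 3: $\rho_{n+1}=\gamma\rho_n$.** Define a map $\mathsf T_{\mathbf l}$ from volumes of $\Lambda(\mathbf k)$ to volumes of $\Lambda(\mathbf k+\mathbf l)$ by
$$[\text{the }v_{s,i}\text{ that leave}]\wedge\xi\ \longmapsto\ [\text{the }v_{s,i}\text{ that enter}]\wedge\xi ,$$
where $\xi$ is a volume of the intersection. Thus $\Omega'_n=\rho_n\mathsf T_\mu\Omega_m$.

Let $v(\mathbf k)$ be the product of the listed basis of $\Lambda(\mathbf k)$. Moving the leaving and entering vectors to the front shows that
$$\mathsf T_{\mathbf l}\,v(\mathbf k)=\pm(-1)^{\sum_{t<s}k_tl_s}\,v(\mathbf k+\mathbf l),$$
where $\pm$ does not depend on $\mathbf k$. Each $\sigma_t$ is odd, $2p-1$ is odd, and $\sum\mu_s=\deg\det g$. Hence
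$$\mathsf T_\sigma\mathsf T_\mu=(-1)^{\sum_{s\ne t}\mu_s\sigma_t}\,\mathsf T_\mu\mathsf T_\sigma=(-1)^{\deg\det g}\,\mathsf T_\mu\mathsf T_\sigma .$$

Put $\gamma_i=\det a_i(\infty)/\det d_i(\infty)$. On volumes of $E_m$, the map $\mathsf T_\sigma$ replaces $Y_mw_2$ by $X_mw_2$. Modulo $E_m\cap E_{m+1}$, these equal $d_2(\infty)Y_m$ and $a_2(\infty)X_m$. Hence $\mathsf T_\sigma\Omega_m=\gamma_2\Omega_{m+1}$.

On volumes of $E'_n$, the map $\mathsf T_\sigma$ replaces $Y_mx^\mu w_2$ by $X_mx^\mu w_2$. We have
$$X_ng=X_mw,\qquad Y_ng=Y_mw+(x^{-n-1}ca^{-1},0)g.$$
The rows of the last term lie in $E'_n\cap E'_{n+1}$, because $n\ge n_0$. So, modulo this intersection, $X_ng$ equals $a_1(\infty)X_mx^\mu w_2$ and $Y_ng$ equals $d_1(\infty)Y_mx^\mu w_2$. Hence $\Omega'_{n+1}=\gamma_1\mathsf T_\sigma\Omega'_n$.

Combining these relations,
$$\Omega'_{n+1}=\gamma_1\rho_n\mathsf T_\sigma\mathsf T_\mu\Omega_m=(-1)^{\deg\det g}\gamma_1\gamma_2\,\rho_n\mathsf T_\mu\Omega_{m+1}.$$
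Since $\gamma_1\gamma_2=\operatorname{lc}\det a/\operatorname{lc}\det d$, we get $\rho_{n+1}=\gamma\rho_n$. This proves (c).

### Proof of (d)

The residue pairing is nondegenerate. So the rank of (6) is the rank of the operator that multiplies (6) on the left by $\phi(y)\in\mathbb L^p$ and takes $\operatorname{res}_y$. By (3) and (4), this operator is
$$\phi\longmapsto-\mathcal D(0,\phi)\,\Pi_n^{-1}\Phi_n^{(1)},$$
where $\Phi_n^{(1)}$ consists of the first $p$ columns of $\Phi_n$. It suffices to prove the following two facts for large $n$.

*The rows of $\Phi_n^{(1)}$ are independent.* Otherwise $T$ contains a nonzero element $(0,\phi)$. By (7), $\deg\phi\le-m+O(1)$. But $(\Gamma+\Gamma')\cap\mathbb H_-$ is finite-dimensional, so the degrees of its nonzero elements are bounded below. This is a contradiction for large $m$.

*The map $\phi\mapsto\mathcal D(0,\phi)$ is onto.* By (7), the space $(0\oplus\mathbb L^p)+(E\cap E')$ contains all rows of degree less than $m-O(1)$. The space $(\Gamma\cap\Gamma')+\mathbb H_-$ has finite codimension. For large $m$ these two spaces therefore span $\mathbb H$, and the first contains $\mathbb H_-$. Now apply (8). ∎

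**Remark.** Parts (a) and (b) extend to rectangular blocks and arbitrary multi-indices. Replace $Z^n$ and $Z^m$ by matrices $\hat Z_*$ and $Z_*$ of the form $\operatorname{diag}(x^{\mathbf n},x^{-\mathbf n'})$ with $|\mathbf n|=|\mathbf n'|$, and take $w=\hat Z_*gZ_*^{-1}$. The proofs of Lemma 2, (a) and (b) are unchanged.

## 4. Polynomial and two-sided rational perturbations

**Proposition 3.** *Suppose (1) holds, or holds up to a bilinear form of finite rank. Then $\hat M$ is linked to $M$ by $g=\operatorname{diag}(L_1^{-1}L_0,\ R_1R_0^{-1})$, so all parts of Theorem A apply. If $\langle f,\psi\rangle^\wedge=\langle fL,R\psi\rangle$ and $j=0$, then $r=\delta(L)+\delta(R)$.*

*Proof.* Let $\tilde M$ be the form $\langle fL,R\psi\rangle$. Its transform is $\tilde{\mathcal C}f=(\mathcal C(fL)R)_-$. Hence
$$\Gamma_{\tilde M}\operatorname{diag}(L,R^{-1})=\{(fL,\ \mathcal C(fL)+qR^{-1}):f,q\in\mathbb C[x]^p\}. \tag{10}$$
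This space is commensurable with $\Gamma_M$, and $\varepsilon=\deg\det R$. Therefore
$$r=\deg\det R+\delta_\infty(L)+\delta_\infty(R^{-1})=\delta(L)+\delta(R).$$
Forms that differ by finite rank have commensurable spaces $\Gamma$, and commensurability is transitive. Applying (10) to both sides of (1) gives the first assertion. ∎

We now give the sharp form of [1, Theorem 2]. No Hankel symmetry is assumed, so it also applies to the non-Abelian Toda setting of [1].

**Theorem B.** *Let $W$ be a $p\times p$ matrix polynomial of degree $N$ with $\det W\not\equiv0$. Let $\langle f,\psi\rangle^\wedge=\langle fW,\psi\rangle$, and let $n\ge0$ be normal for $M$. Put*
$$\mathcal E_nf=\big(\mathcal J_Wf,\ \operatorname{res}(x^{-n}fV_W)\big),\qquad u_n=(x^nS_W)^\perp,\qquad \Pi_n=\mathcal E_nu_n .$$
*Then $\Pi_n$ is square of size $\delta(W)$, and $\dim\ker\Pi_n=\dim\ker\hat M_n$. The matrix $\Pi_0$ is invertible and independent of $M$, and*
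$$\frac{\det\hat M_n}{\det M_n}=\big((-1)^{\deg\det W}\operatorname{lc}\det W\big)^n\,\frac{\det\Pi_n}{\det\Pi_0}. \tag{11}$$
*If $\det\Pi_n\ne0$, then*
$$\hat P_nW=\Theta_*\begin{pmatrix}\Pi_n&u_n\\ \mathcal E_n\big((x^nW)^\perp-x^nW\big)&(x^nW)^\perp\end{pmatrix},$$
$$\hat K_n(y,x)W(x)=\Theta_*\begin{pmatrix}\Pi_n&u_n(x)\\ \mathcal E_nK_n(y,\cdot)&K_n(y,x)\end{pmatrix}.$$

*The order $\delta(W)$ is the least possible in both of the following senses.*

**(i)** *For fixed $j$ and large $n$, the kernel $\hat K_nW-K_{n+j}$ has rank at least $\delta(W)$ whenever it is defined.*

**(ii)** *Fix $n\ge N$. Suppose a determinant equals $\det\hat M_n/\det M_n$ for all quasi-definite $M$, and its entries are affine functions of the coefficients of the $P_k$, $P_k^{[2]}$, $H_k^{\pm1}$, $K_k$ and $(x^kI)^\perp$. Then its size is at least $\delta(W)$.*

*Proof.* Take $g=\operatorname{diag}(W,I)$ and $j=0$. By (10) we have $\varepsilon=0$, and we may take $\mathcal J(f,\phi)=\mathcal J_Wf$. Also $n_0=0$, $S_w=(S_W,0)$ and $V_w=\binom{V_W}{0}$. The two quasideterminants are the first block of (4) for $h=(x^nW,0)$ and for $h=(0,\phi)$. Setting $n=0$ in (5) gives $\kappa\det\Pi_0=1$, hence (11).

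For (i), let $\mu_s$ be the Smith exponents of $W$ at infinity. By Theorem A(d), the rank is
$$\sum_s\big(\max(\mu_s-j,0)+\max(j,0)\big)\ge\delta(W).$$

For (ii), let $M$ be the identity, except for arbitrary blocks $M_{n+k,i}=\beta_{ki}$ with $0\le k<N$ and $0\le i<n$. Then $(M-I)^2=0$ and every $\det M_k$ equals $1$. All the listed quantities are affine in $\beta$. It therefore suffices to show that $\det\hat M_n$ has degree $\delta(W)$ in $\beta$.

Let $(W_<,W_\ge)$ be the coefficient matrix of the rows of $x^iW$, $0\le i<n$, split at the power $x^n$. Then $\hat M_n=W_<+W_\ge\beta$. The matrix $(W_<,W_\ge)$ has full row rank because $W$ is regular. The rows of $W_\ge$ are the coefficient vectors of $(x^{-i}W)_+$, $1\le i\le n$. So $W_\ge$ has rank $\delta(W)$ by Lemma 1.

Consequently some nonzero maximal minor of $(W_<,W_\ge)$ uses $\delta(W)$ columns of $W_\ge$, and none uses more. By Cauchy–Binet, these maximal minors are, up to sign, the coefficients of the distinct minors of $\beta$ in $\det\hat M_n$. Distinct minors of $\beta$ are linearly independent polynomials. So the degree is $\delta(W)$. ∎

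If $W$ is monic, $V_W$ is empty and we may stack $I,xI,\dots,x^{N-1}I$ to form $S_W$. For quasi-definite $M$, the matrix $u_n$ is then a block unitriangular combination of $P_n,\dots,P_{n+N-1}$, and we recover the formula of [1] for $\hat P_nW$.

In general $\deg\det W\le\delta(W)\le Np$, and both inequalities can be strict. For example, let $W=I+x\,e_1^\top e_2$. Then $\det W=1$ and $\delta(W)=1$ for every $p\ge2$. If $P_n=x^nI+\beta_nx^{n-1}+\cdots$, then (11) reads $\det\hat M_n=(1-(\beta_n)_{21})\det M_n$.

## 5. Rational spectral transformations

Now let $M$ be block Hankel, with Stieltjes function $F=\sum_kM_{k0}x^{-k-1}$. Then $\mathcal Cf=(fF)_-$, so
$$\Gamma_M=\mathbb C[x]^{2p}\,\Psi_F,\qquad \Psi_F=\begin{pmatrix}I&F\\0&I\end{pmatrix}.$$
Let $Q_n=(P_nF)_+$ be the polynomials of the second kind, and put $\mathbf P_n=(P_n,-Q_n)$. Then $\mathbf P_n\Psi_F=(P_n,\mathcal CP_n)$. For any block matrix $G$ with blocks $A,B,C,D$,
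$$\Psi_{\hat F}^{-1}G\Psi_F=\begin{pmatrix}A-\hat FC&AF+B-\hat F(CF+D)\\C&CF+D\end{pmatrix}. \tag{12}$$

**Theorem C.** *Let $M$ and $\hat M$ be block Hankel forms satisfying (2). Then $\hat M$ is linked to $M$ with*
$$a=A-\hat FC,\qquad c=C,\qquad d=CF+D .$$
*Thus Theorem A(a)–(c) hold. For $j=0$ the order is*
$$r=\delta_{\rm fin}(G)+\delta_\infty(a)+\delta_\infty(d)\le\delta(G).$$

*Suppose in addition that $G$ is polynomial, and that $n\ge\max(n_0,\deg d)$ is normal for $M$. Put*
$$\mathcal E_nf=\Big(\mathcal J_G\big(f,-(fF)_+\big),\ \operatorname{res}(x^{-n}fV_a),\ \operatorname{res}\big(x^n(fF)_-V_d\big)\Big),$$
$$u_n=\begin{pmatrix}(x^nS_a)^\perp\\ \operatorname{res}_y\,y^{-n}S_d(y)K_n(y,x)\end{pmatrix},\qquad q_n=\big((x^na)_+\big)^\perp .$$
*Then $\Pi_n=\mathcal E_nu_n$. When it is invertible, $(\hat P_n,-\hat Q_n)\,G=(f_n,-(f_nF)_+)$, where*
$$f_n=\Theta_*\begin{pmatrix}\Pi_n&u_n\\ \mathcal E_nq_n-(0,\operatorname{res}(aV_a),0)&q_n\end{pmatrix}.$$

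One can always make $G$ polynomial by clearing a scalar denominator, possibly at the cost of a larger $r$.

*Proof.* By (2), the matrix (12) is the stated triangular matrix $g$, and it is invertible. Hence $\Gamma'=\mathbb C[x]^{2p}G\Psi_F$. Since $G$ is rational and invertible, $\Gamma'$ is commensurable with $\Gamma=\mathbb C[x]^{2p}\Psi_F$, and $\varepsilon=\delta_{\rm fin}(G)$.

The product of a minor of $a$ and a minor of $d$ is a minor of $g$. Also $\Psi_F,\Psi_{\hat F}\in GL_{2p}(\mathbb O)$. Therefore
$$\delta_\infty(a)+\delta_\infty(d)\le\delta_\infty(g)=\delta_\infty(G).$$

For polynomial $G$ we have $\varepsilon=0$, and we take $\mathcal J(v\Psi_F)=\mathcal J_Gv$. The condition $n\ge\deg d$ gives $(x^{-n}S_d)_+=0$. So (3) gives $\Phi_n=(u_n,\mathcal Cu_n)$ and $\pi_n(x^na,0)=(q_n,\mathcal Cq_n)$. Substitute these in (4) and multiply on the right by $\Psi_F^{-1}$. ∎

**Example.** Let $\xi\in\mathbb C^{p\times k}$ and $\eta\in\mathbb C^{k\times p}$ have rank $k$, let $t\in\mathbb C$, and let
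$$\hat F=F\Big(I+\frac{\xi\eta}{x-t}F\Big)^{-1}.$$
Here $a$ and $d$ are $I+O(x^{-2})$, so $n_0=0$, $\gamma=1$ and $r=k$. The elements of $\Gamma+\Gamma'$ are $(f+\lambda\eta/(x-t),\,q)\Psi_F$, with $f,q$ polynomial and $\lambda\in\mathbb C^k$. We take $\mathcal J=\lambda-q(t)\xi$, and $\mathbf b=(\eta/(x-t),0)\Psi_F$ modulo $\Gamma$.

For quasi-definite $M$, put $\tilde Q_i=(FP_i^{[2]\top})_+$. Then (3) and (5) give
$$\frac{\det\hat M_n}{\det M_n}=\det\Big(I_k-\eta\sum_{i<n}\tilde Q_i(t)H_i^{-1}Q_i(t)\,\xi\Big).$$

## 6. No other transformation has a Christoffel formula

For a quasi-definite block Hankel form, let $J$ be the block Jacobi matrix defined by $xP_n=(JP)_n$. For banded block matrices, write $\omega\sim\omega'$ if they differ in only finitely many entries.

**Theorem D.** *For quasi-definite block Hankel forms $M$ and $\hat M$, the following are equivalent.*

**(i)** *$\hat F$ is a rational spectral transform (2) of $F$.*

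**(ii)** *There are banded block matrices $\omega,\omega'$ and a nonzero scalar polynomial $\chi$ such that*
$$\hat J\omega\sim\omega J,\qquad J\omega'\sim\omega'\hat J,\qquad \omega'\omega\sim\chi(J).$$

**(iii)** *There are an integer $\nu$, rational $p\times p$ matrices $\Xi_1,\Xi_2$, and constant matrices $\omega_{nk}$ such that, for all large $n$,*
$$\hat P_n(x)=\sum_{|k-n|\le\nu}\omega_{nk}\big(P_k(x)\Xi_1(x)-Q_k(x)\Xi_2(x)\big).$$

The connection formula of [1] is (iii) with $\Xi_1=W^{-1}$ and $\Xi_2=0$. Condition (ii) says that $\hat J$ is a Darboux transform of $J$, up to finitely many entries.

*Proof.* We use two facts.

*Fact 1. We have $x\mathbf P_n=(J\mathbf P)_n$ for $n\ge1$. Every sequence of polynomial matrices that satisfies this recurrence for large $n$ equals $\mathbf P_nG$ for large $n$, with a unique polynomial matrix $G$.*

The recurrence holds because $(xP_nF)_+=xQ_n+\langle P_n,I\rangle$. The matrix
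$$\binom{\mathbf P_1}{\mathbf P_0}=\begin{pmatrix}P_1&-M_{00}\\I&0\end{pmatrix}$$
is unimodular. The subdiagonal blocks $H_nH_{n-1}^{-1}$ of $J$ are invertible, so every $\binom{\mathbf P_{n+1}}{\mathbf P_n}$ is unimodular. Two consecutive terms therefore determine $G$.

*Fact 2. If $\omega$ is banded and $f_n=(\omega P)_n$, then $(\omega\mathbf P)_n\Psi_F=(f_n,\mathcal Cf_n)$ and $\deg\mathcal Cf_n\le-n+O(1)$.*

This holds because $\deg\mathcal CP_k=-k-1$.

**(i) ⇒ (ii).** Scale $G$ to be polynomial. Let $g$ be the triangular matrix (12), and put $\nu=\max(\deg g,0)$. The rows of
$$(f,\phi):=\hat{\mathbf P}_nG\Psi_F=(\hat P_n,\hat{\mathcal C}\hat P_n)\,g$$
lie in $\Gamma_M$. Moreover $\deg f\le n+\nu$ and $\deg\phi\le\nu-n-1$.

For $n\ge\nu$ it follows that $\phi=\mathcal Cf$, and that $\langle f,x^kI\rangle=0$ for $k<n-\nu$. Hence $f=\sum_{|k-n|\le\nu}\omega_{nk}P_k$. Taking the first $\nu$ block rows of $\omega$ to be zero, we obtain a banded matrix with
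$$(\omega\mathbf P)_n=\hat{\mathbf P}_nG\quad\text{for large }n. \tag{13}$$
By Fact 1, $((\hat J\omega-\omega J)\mathbf P)_n=0$ for large $n$. The rows of the $P_k$ are linearly independent, so $\hat J\omega\sim\omega J$.

Put $\chi=\det G$. The same argument applies to $G'=\chi G^{-1}$ with the two forms exchanged. It gives $\omega'$ with $J\omega'\sim\omega'\hat J$ and $(\omega'\hat{\mathbf P})_n=\mathbf P_nG'$ for large $n$. Then
$$(\omega'\omega\mathbf P)_n=\chi\mathbf P_n=(\chi(J)\mathbf P)_n$$
for large $n$, so $\omega'\omega\sim\chi(J)$.

**(ii) ⇒ (iii).** By Fact 1 there are polynomial matrices $G,G'$ such that (13) holds and $(\omega'\hat{\mathbf P})_n=\mathbf P_nG'$ for large $n$. The third relation in (ii) gives $G'G=\chi I$, so $G$ is invertible. Take $\binom{\Xi_1}{\Xi_2}$ to be the first block column of $G^{-1}$.

**(iii) ⇒ (i).** Put $\Xi=\binom{\Xi_1}{\Xi_2}$ and $\Psi_F^{-1}\Xi=\binom\alpha\beta$. Throughout, $n$ is large. By Fact 2,
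$$\hat P_n=f_n\alpha+(\mathcal Cf_n)\beta ,$$
and the last term has negative degree. Thus $f_n\alpha=x^n(I+O(x^{-1}))$, so $\alpha$ is invertible.

Let $\theta=\hat J\omega-\omega J$. Then $(\theta\mathbf P)_n\Xi=x\hat P_n-x\hat P_n=0$. By Fact 2 applied to $\theta$, the polynomial
$$(\theta P)_n=-\mathcal C\big((\theta P)_n\big)\beta\alpha^{-1}$$
has negative degree, so it vanishes. Hence $\theta\sim0$.

By Fact 1, (13) now holds for some polynomial $G$. Since $\hat{\mathbf P}_nG\Xi=\hat P_n$ for two consecutive values of $n$, we also have $G\Xi=\binom I0$.

Write the matrix (12) as $\begin{pmatrix}a&\zeta\\c&d\end{pmatrix}$. Multiplying (13) by $\Psi_F$ and taking the second block gives
$$\hat P_n\zeta=\mathcal Cf_n-(\hat{\mathcal C}\hat P_n)d .$$
The right side has degree at most $-n+O(1)$. If $\zeta\neq0$, the left side has degree $n+\deg\zeta$. Hence $\zeta=0$. The identity $G\Xi=\binom I0$ now gives $a\alpha=I$, so $a$ is invertible.

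It remains to show that $G$ is invertible. Suppose $G\binom{\psi_1}{\psi_2}=0$ for polynomial columns $\psi_1,\psi_2$. By (12), $a(\psi_1-F\psi_2)=0$, so $F\psi_2=\psi_1$ is a polynomial. Then
$$\langle f,\psi_2\rangle=\operatorname{res}(fF\psi_2)=0$$
for every polynomial row $f$. Quasi-definiteness forces $\psi_2=0$, and hence $\psi_1=0$.

So $G$ is invertible, and therefore so is $d=CF+D$. The equation $\zeta=0$ is then exactly (2). ∎

## References

1. C. Álvarez-Fernández, G. Ariznabarreta, J. C. García-Ardila, M. Mañas, F. Marcellán, *Christoffel transformations for matrix orthogonal polynomials in the real line and the non-Abelian 2D Toda lattice hierarchy*, Int. Math. Res. Not., doi:10.1093/imrn/rnw027; arXiv:1511.04771.
2. The same authors, *Transformation theory and Christoffel formulas for matrix biorthogonal polynomials on the real line*, arXiv:1605.04617.
3. M. Mañas, M. Rojas, *General Christoffel perturbations for mixed multiple orthogonal polynomials*, arXiv:2405.11630.
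4. M. Mañas, M. Rojas, *Uvarov perturbations for multiple orthogonal polynomials of the mixed type on the step-line*, arXiv:2510.13754.
5. M. Mañas, *Bilateral Christoffel–Geronimus–Uvarov formulas for mixed-type orthogonality on algebraic supports*, arXiv:2611.00457.
6. C. Krattenthaler, *A determinant identity for moments of orthogonal polynomials that implies Uvarov's formula for the orthogonal polynomials of rationally related densities*, arXiv:2103.03969.
7. M. Bertola, M. Cafasso, *Darboux transformations and random point processes*, arXiv:1401.4752.
8. A. Zhedanov, *Rational spectral transformations and orthogonal polynomials*, J. Comput. Appl. Math. 85 (1997), 67–86.
9. F. Peherstorfer, *Finite perturbations of orthogonal polynomials*, J. Comput. Appl. Math. 44 (1992), 275–302.
10. B. Bakalov, E. Horozov, M. Yakimov, *Bäcklund–Darboux transformations in Sato's Grassmannian*, arXiv:q-alg/9602010.
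11. G. F. Helminck, J. W. van de Leur, *Geometric Bäcklund–Darboux transformations for the KP hierarchy*, arXiv:solv-int/9806009.
12. E. Arbarello, C. De Concini, V. G. Kac, *The infinite wedge representation and the reciprocity law for algebraic curves*, Proc. Sympos. Pure Math. 49, Part 1 (1989), 171–190.
13. I. Gohberg, P. Lancaster, L. Rodman, *Matrix Polynomials*, Academic Press, 1982.
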